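\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\prf}{\paragraph{Proof:}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\bf\Large Extensions by partial isometries:\\[3pt]
an elementary proof of the isomorphism theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the Lebedev--Odzijewicz isomorphism theorem for extensions of
$C^*$-algebras by partial isometries from the triangle inequality and the
$C^*$-identity. The same argument shows that an element of such an extension
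is determined by its coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a $C^*$-algebra generated by an algebra $\A$ and an
operator $U$ is whether it depends only on the way $U$ acts on $\A$. For
weighted shifts and crossed products the answer is governed by one
inequality, known as property $(*)$: the term of degree zero of a polynomial
in $U$ and $U^*$ is no larger in norm than the polynomial (see
\cite{OD,AL,BKR}). Lebedev and Odzijewicz \cite{LO} proved the corresponding
{\em isomorphism theorem} for a partial isometry $U$ and a {\em coefficient
algebra} $\A$. Their result underlies the crossed product of \cite{ABL} and
has been extended to arbitrary endomorphisms \cite{KL}.

Two methods of proof are in use. The first, followed in \cite{LO}, expresses
the norm through the coefficients by means of operator inequalities for sums.
The second constructs an action of the circle and averages over it to obtain
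a faithful conditional expectation (see \cite{BKR}, and \cite{Exel,Rae} for
the general setting of graded algebras). We show that the norm formula and
the averaging can both be dispensed with. Property $(*)$ gives the required
norm inequality up to a factor linear in the degree, and repeatedly replacing
$x$ by $x^*x$ removes that factor. The idea of passing to powers is an old
one and is taken from the first method. Remark \ref{history} gives the
credits and a comparison.

Section 2 contains the whole proof of the isomorphism theorem (Theorem
\ref{iso}), and no result of the papers cited is assumed. Its analytic part
is Lemma \ref{key}. In Section 3 the same lemma yields the other structure
theorem of \cite{LO}, on the recovery of an element from its coefficients,
without Fourier analysis. Section 4 has two examples concerning the
hypotheses. Statements of \cite{LO} are numbered as in its arXiv version.

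\section{Coefficient algebras. Isomorphism theorem}

Let $H$ be a Hilbert space, let $\A\subset L(H)$ be a $^*$-algebra, not
necessarily closed, with $1\in\A$, and let $U\in L(H)$. Write
$\delta(a)=UaU^*$, and let $\B=\B(\A,U)$ be the $C^*$-algebra generated by
$\A$ and $U$. Following \cite{LO}, we call $\A$ a {\bf coefficient algebra}
of $\B$ if
\begin{equation}\label{coef}
Ua=\delta(a)U,\qquad UaU^*\in\A,\qquad U^*aU\in\A\qquad (a\in\A).
\end{equation}
This is assumed from now on. (The case $a=1$ shows that $U$ is a partial
isometry.) For $k\ge0$ put
$$
\M_k=\A U^k,\qquad \M_{-k}=U^{*k}\A ,
$$
and let $\B_0$ be the space of all finite sums
\begin{equation}\label{sum}
x=x_{-N}+\ldots+x_0+\ldots+x_N,\qquad x_k\in\M_k .
\end{equation}
We do not assume that this expansion is unique. The space $\B_0$ has {\bf
property $(*)$} if $\norm{x_0}\le\norm{x}$ for every sum \eqref{sum}.

We begin by checking that degrees add under multiplication (compare
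\cite[Proposition 2.3]{LO}).

\begin{prop}\label{grading}
For $k,l\in\Z$ one has $\M_k^*=\M_{-k}$ and $\M_k\M_l\subset\M_{k+l}$.
Consequently $\B_0$ is a dense $^*$-subalgebra of $\B$.
\end{prop}

\prf The first equality is clear. A product of elements of $\M_k$ and $\M_l$
is a word $a_0V_1a_1\cdots V_na_n$ with $a_j\in\A$ and $V_j\in\{U,U^*\}$, in
which the number of letters $U$ minus the number of letters $U^*$ is $k+l$.
If one of $V_j,V_{j+1}$ is $U$ and the other is $U^*$, then
$V_ja_jV_{j+1}\in\A$ and we can delete these two letters. Eventually only
letters of one kind remain. The relation $Ua=\delta(a)U$, or its adjoint
$aU^*=U^*\delta(a)$, then moves all the coefficients to the required side.
\qed

\medskip
The next lemma says that the norm cannot be lowered without lowering it below
some term of degree zero.

\begin{lem}\label{key}
Let $p:\B_0\to[0,\infty)$ be a function such that
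$$
p(x^*y)\le p(x)\,p(y)\qquad\text{and}\qquad \norm{x_0}\le p(x)\le\norm{x}
$$
for all $y\in\B_0$ and all sums \eqref{sum}. Then $p(x)=\norm{x}$ on $\B_0$.
\end{lem}

\prf The term of degree zero in $x_k^*x=\sum_jx_k^*x_j$ is $x_k^*x_k$, so
\begin{equation}\label{term}
\norm{x_k}^2=\norm{x_k^*x_k}\le p(x_k^*x)\le\norm{x_k}\,p(x).
\end{equation}
Thus $\norm{x_k}\le p(x)$ for each $k$, and $\norm{x}\le(2N+1)\,p(x)$.
Replacing $x$ by $x^*x$ squares the norm, at most squares $p$, and at most
doubles $N$. After $m$ replacements the last inequality gives
$$
\norm{x}^{2^m}\le(2^{m+1}N+1)\,p(x)^{2^m}.
$$
Take roots of order $2^m$ and let $m\to\infty$. \qed

\medskip
We come to the main result, which is Theorem 2.11 of \cite{LO}. By an
isomorphism of operator $^*$-algebras we mean an isometric $^*$-isomorphism.
Isometry is automatic for closed algebras. For non-closed ones it is used
tacitly in \cite{LO}, and it is forced by the conclusion (see also Example 1).

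\begin{thm}\label{iso}
For $i=1,2$ let $\A_i\subset L(H_i)$ and $U_i$ satisfy \eqref{coef}, and let
the corresponding algebras $\B_{0i}$ have property $(*)$. If
$\phi:\A_1\to\A_2$ is an isomorphism with
$\phi\circ\delta_1=\delta_2\circ\phi$, then $\phi$ extends to an isomorphism
$\Phi:\B(\A_1,U_1)\to\B(\A_2,U_2)$ with $\Phi(U_1)=U_2$.
\end{thm}

\prf We first show that for $a\in\A_1$ the element
$$
d=\phi(U_1^*aU_1)-U_2^*\phi(a)U_2\in\A_2
$$
is zero. Since $\delta_i(U_i^*bU_i)=\delta_i(1)\,b\,\delta_i(1)$ for
$b\in\A_i$, and $\phi(\delta_1(1))=\delta_2(1)$, we have $\delta_2(d)=0$.
Hence $\delta_1(c)=0$ for $c=\phi^{-1}(d)$. The first relation in
\eqref{coef} now gives $U_1c=0$ and $U_2d=0$, so that
$$
d^*d=\phi(U_1^*a^*U_1c)-U_2^*\phi(a^*)U_2d=0 .
$$

Together with $\phi\circ\delta_1=\delta_2\circ\phi$, this shows that the pair
$$
\A=\{a\oplus\phi(a):a\in\A_1\},\qquad U=U_1\oplus U_2
$$
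on $H_1\oplus H_2$ satisfies \eqref{coef}. Restriction to $H_i$ is a
contractive $^*$-homomorphism $\pi_i:\B(\A,U)\to\B(\A_i,U_i)$. It maps $\B_0$
onto $\B_{0i}$, preserves degrees, and is isometric on $\A$ because $\phi$ is
isometric. By property $(*)$ of $\B_{0i}$, every sum \eqref{sum} satisfies
$$
\norm{x_0}=\norm{\pi_i(x_0)}\le\norm{\pi_i(x)}\le\norm{x}.
$$
Lemma \ref{key}, applied to $p(x)=\norm{\pi_i(x)}$, shows that $\pi_i$ is
isometric on $\B_0$, and hence on $\B(\A,U)$. Its range is then closed and
contains the dense set $\B_{0i}$. So $\pi_1$ and $\pi_2$ are isomorphisms,
and we take $\Phi=\pi_2\circ\pi_1^{-1}$. \qed

\begin{rem}\label{history}
The closest earlier argument is that of \cite{LO}. According to
\cite[Remark 2.10]{LO}, the use of powers of $xx^*$ to prove isomorphism
theorems is due to Brenner \cite{Bren}; see also \cite[Section 22]{AL}.
Related comparisons of spectral radii by counting supports go back to
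Hulanicki \cite{Hul}, and appear for Fell bundles over groups of
subexponential growth in \cite[Section 6]{Fl}. Bounds for individual terms,
such as \eqref{term}, are known for the norm itself
(\cite[Proposition 2.6]{LO}, \cite[Corollary 3.5]{Exel}). That $\delta$
determines the map $a\mapsto U^*aU$ is left implicit in \cite{LO} and is
proved for $C^*$-algebras in \cite[Theorem 2.8]{BL}. Passing to a direct sum
is a standard device. Our contribution is the reduction of the theorem to
Lemma \ref{key}, which omits the following steps of the known proofs.

The proof in \cite{LO} shows that all powers of $U$ are partial isometries,
normalizes the coefficients and proves their uniqueness. It then uses operator
inequalities for sums (Lemma 2.8 there, whose proof is referred to \cite{AL})
to obtain a formula for the norm (Theorem 2.9 there). None of these steps
occurs above. The direct sum also makes it unnecessary to check that $\Phi$
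is well defined and multiplicative.

The proof by averaging needs the same algebraic preparation as ours. It must
then construct a common cover of the two algebras carrying a continuous circle
action, integrate that action, prove that the resulting expectation is
faithful, and pass from injectivity to isometry. Lemma \ref{key} replaces
these four steps, and its proof uses no integration, positivity or spectral
theory.
\end{rem}

\section{Recovery of an element from its coefficients}

In this section $\B_0$ is assumed to have property $(*)$. Inequality
\eqref{term} with $p(x)=\norm{x}$ gives $\norm{x_k}\le\norm{x}$. The expansion
\eqref{sum} is therefore unique, and each map $x\mapsto x_k$ extends to a
linear contraction $E_k:\B\to\B$. In terms of the coefficients of \cite{LO},
$$
E_k(x)=\mathcal N_k(x)U^k,\qquad E_{-k}(x)=U^{*k}\mathcal N_{\bar k}(x),
$$
so the following statement contains Theorem 2.13 of that paper.

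\begin{thm}\label{unique}
If $x\in\B$ and $E_k(x)=0$ for all $k\in\Z$, then $x=0$.
\end{thm}

\prf Let $J=\bigcap_k\ker E_k$. For $y\in\M_l$ the identities
$$
E_k(yx)=yE_{k-l}(x),\qquad E_k(x^*)=E_{-k}(x)^*
$$
hold for $x\in\B_0$ by Proposition \ref{grading}, and for $x\in\B$ by
continuity. So the closed subspace $J$ is a self-adjoint left ideal of $\B$,
and hence a two-sided ideal. Put
$$
p(x)=\inf_{j\in J}\norm{x-j}.
$$
Since $(x-j)^*(y-j')\in x^*y+J$ for $j,j'\in J$, we have
$p(x^*y)\le p(x)p(y)$. Since $E_0(x-j)=E_0(x)$, we have
$\norm{E_0(x)}\le p(x)\le\norm{x}$. By Lemma \ref{key} the function $p$ equals
the norm on $\B_0$, and by continuity on $\B$. As $p$ vanishes on $J$, it
follows that $J=\{0\}$. \qed

\begin{rem}
In Exel's theory $J$ is the kernel of the regular representation
\cite[Section 3]{Exel}, and its vanishing expresses amenability. In
\cite{LO} the theorem is proved by means of Fourier series on the circle.
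Above we did not even need to know that $\B/J$ is a $C^*$-algebra, because
Lemma \ref{key} does not require the $C^*$-identity for $p$.
\end{rem}

\section{Examples on the hypotheses}

In both examples $S$ is the bilateral shift on $\ell^2(\Z)$, and $e_0$ is the
basis vector with index $0$.

\medskip
{\bf Example 1.} A purely algebraic $^*$-isomorphism $\phi$ is not enough in
Theorem \ref{iso}. For $i=1,2$ let $H_i=L^2[0,i]\otimes\ell^2(\Z)$ and
$U_i=1\otimes S$. Let $\A_i$ consist of the operators $f\otimes1$, where $f$
is multiplication by a polynomial in $t$. Then \eqref{coef} holds with
$\delta_i=\mathrm{id}$, and compression to $L^2[0,i]\otimes e_0$ proves
property $(*)$. The identity map on polynomials is a $^*$-isomorphism
$\A_1\to\A_2$. It does not extend to an isomorphism of the $C^*$-algebras,
since $t\otimes1$ has norm $1$ in $\A_1$ and norm $2$ in $\A_2$.

\medskip
{\bf Example 2.} Property $(*)$ is needed for both algebras. Let $\A_1$ and
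$\A_2$ be the scalars, $U_1=S$, and $U_2=1$ on $H_2=\mathbb C$. All
hypotheses of Theorem \ref{iso} hold except property $(*)$ for $\B_{02}$,
which fails for $x=1-U_2=0$. Here $\B(\A_1,U_1)$ is infinite-dimensional,
while $\B(\A_2,U_2)=\mathbb C$.

\end{document}
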